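# A short proof of the Gaussian formula for relaxed Wyner common information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the Sula–Gastpar formula for the relaxed Wyner common information of a Gaussian pair $(X,Y)$. Given the auxiliary variable, we map $X$ and $Y$ monotonically to standard normal variables $U$ and $V$. We then apply the maximum-entropy bound to $(U+V,\,X-Y)$ and the AM–GM inequality to the Jacobian. This gives the sharp bound directly, with no parameter left to optimize. The vector and Gray–Wyner formulas follow as short corollaries.

## 1. Introduction

Logarithms are natural. For $0\le\gamma<\infty$, the relaxed Wyner common information [1, 2] is
$$
C_\gamma(X;Y)=\inf\{\,I(X,Y;W)\;:\;I(X;Y\mid W)\le\gamma\,\},
$$
where $W$ is an arbitrary auxiliary random variable. For $-1<a<1$, put
$$
c(a)=\frac12\log\frac{1+a}{1-a},\qquad i(a)=\frac12\log\frac1{1-a^2},
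$$
and set $c(1)=i(\pm1)=\infty$. For $|a|<1$,
$$
c(a)=i(a)+\log(1+a)=-i(a)-\log(1-a). \tag{1}
$$

**Theorem 1** (Sula and Gastpar [2]). *Let $X,Y$ be jointly Gaussian with correlation coefficient $\rho\in[-1,1]$. Let $\alpha=\sqrt{1-e^{-2\gamma}}$, so that $\gamma=i(\alpha)$. Then*
$$
C_\gamma(X;Y)=\bigl(c(|\rho|)-c(\alpha)\bigr)^+
=\frac12\log^+\!\left(\frac{1+|\rho|}{1-|\rho|}\cdot\frac{1-\sqrt{1-e^{-2\gamma}}}{1+\sqrt{1-e^{-2\gamma}}}\right).
$$
*The infimum is attained by a $W$ that is jointly Gaussian with $(X,Y)$.*

### Previous proofs

The case $\gamma=0$ is due to Xu, Liu and Chen [3]; see Satpathy and Cuff [4] for vectors. For general $\gamma$, I know of two routes.

* **Doubling.** Sula and Gastpar [2] prove Gaussian optimality by the method of Geng and Nair [5], following Nair [6]. They show by weak compactness that a minimizer exists. They then compare five chain-rule expansions for two rotated copies of it and apply a characterization theorem for the normal law. It remains to optimize over covariance matrices and over a Lagrange multiplier.

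* **Hypercontractivity.** Yu [7] obtains a more general result, the region of all triples $(I(X;W),I(Y;W),I(X,Y;W))$. Theorem 1 follows by optimizing over this region. He changes the reference measure and invokes Gaussian hypercontractivity [8]. Specialized to Theorem 1, this is the shortest earlier route that I know. However, the quoted inequality contains the difficulty: as Section 4 shows, it is the Lagrangian form of the bound to be proved.

### What is new

The contribution is the proof in Section 2. It uses no existence argument, doubling, Lagrange multiplier or matrix optimization. Nor does it use hypercontractivity, a Brascamp–Lieb inequality or the entropy power inequality.

Besides one-variable calculus, the chain rule and data processing, it needs only two textbook facts [9].

* **Gibbs' inequality.** If $Z$ has a density, and $q\ge0$ satisfies $\int q\le1$, then $h(Z)\le-\mathbb E\log q(Z)$.
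* **The Gaussian rate–distortion bound.** If $Z\sim N(0,1)$, then for every real random variable $\hat Z$,
$$
I(Z;\hat Z)\ge h(Z)-h(Z-\hat Z)\ge-\tfrac12\log\mathbb E(Z-\hat Z)^2. \tag{2}
$$

The device of a monotone change of variables followed by AM–GM on the Jacobian comes from Barthe's proofs of the Young and Brascamp–Lieb inequalities [10]. Rioul [11] used it in entropic form to prove the entropy power inequality; see also Courtade [12]. To my knowledge, the new step is to apply it to the mixed pair $(U+V,\,X-Y)$, which has one transformed coordinate and one original coordinate. The constraint on $I(X;Y\mid W)$ controls the variance of the first, and the source fixes the variance of the second.

## 2. The proof

**Proposition 2.** *Suppose that the real pair $(X,Y)$ has a conditional density given $W$. Suppose also that $h(X\mid W)$, $h(Y\mid W)$, $h(X,Y\mid W)$ and $\delta=\mathbb E(X-Y)^2$ are finite. If $I(X;Y\mid W)\le i(\alpha)$ with $0\le\alpha<1$, then*
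$$
h(X,Y\mid W)\le\log(\pi e\delta)+c(\alpha). \tag{3}
$$

*Proof.* Write $\varphi_s$ for the $N(0,s)$ density and $\Phi$ for the standard normal distribution function.

**Step 1: make the conditional marginals normal.** Let $F_w$ be the distribution function of $X$ given $W=w$. On the open interval $A_w=\{0<F_w<1\}$, define $f_w=\Phi^{-1}\circ F_w$. This function is nondecreasing, and its derivative is almost everywhere equal to
$$
f_w'(x):=\frac{p(x\mid w)}{\varphi_1(f_w(x))}.
$$
Define $B_w$, $g_w$ and $g_w'$ in the same way from $Y$, and put
$$
U=f_W(X),\qquad V=g_W(Y).
$$
Given $W=w$, the variable $F_w(X)$ is uniform on $(0,1)$. Hence $U$ is defined almost surely, is standard normal, and is independent of $W$. The same holds for $V$. Taking logarithms in the formulas for the derivatives gives
$$
\mathbb E\log f_W'(X)=\tfrac12\log(2\pi e)-h(X\mid W),\qquad
\mathbb E\log g_W'(Y)=\tfrac12\log(2\pi e)-h(Y\mid W). \tag{4}
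$$

**Step 2: bound the variance of $U+V$.** Let $r=\mathbb E[UV]$, so that $\mathbb E(U-rV)^2=1-r^2$. By data processing, the independence of $U$ and $W$, and (2),
$$
i(\alpha)\ge I(X;Y\mid W)\ge I(U;V\mid W)=I(U;V,W)\ge I(U;rV)\ge i(r).
$$
Thus $r\le\alpha$, and $\mathbb E(U+V)^2\le s:=2(1+\alpha)$.

**Step 3: apply the maximum-entropy bound to $(U+V,\,X-Y)$.** We do this in the original coordinates. On $A_w\times B_w$, let
$$
q_w(x,y)=\varphi_s\bigl(f_w(x)+g_w(y)\bigr)\,\varphi_\delta(x-y)\,\bigl(f_w'(x)+g_w'(y)\bigr),
$$
and let $q_w=0$ elsewhere.

We claim that $\iint q_w\le1$. Fix $z=x-y$ and put $T(y)=f_w(y+z)+g_w(y)$ on the interval where this is defined. Then $\varphi_s(T)\,T'$ is almost everywhere the derivative of the nondecreasing, $[0,1]$-valued function $\Phi(T/\sqrt s)$. Its integral in $y$ is therefore at most $1$. Integrating against $\varphi_\delta(z)\,dz$ proves the claim.

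Apply Gibbs' inequality for each $w$ and average. Since $\mathbb E(U+V)^2\le s$ and $\mathbb E(X-Y)^2=\delta$, we get
$$
h(X,Y\mid W)\le\log(2\pi e)+\tfrac12\log(s\delta)-\mathbb E\log\bigl(f_W'(X)+g_W'(Y)\bigr). \tag{5}
$$
The last logarithm is integrable because both logarithms in (4) are.

**Step 4: apply AM–GM.** From $f'+g'\ge2\sqrt{f'g'}$ and (4),
$$
\begin{aligned}
\mathbb E\log\bigl(f_W'(X)+g_W'(Y)\bigr)
&\ge\log2+\tfrac12\log(2\pi e)-\tfrac12\bigl[h(X\mid W)+h(Y\mid W)\bigr]\\
&=\tfrac12\log(8\pi e)-\tfrac12\bigl[h(X,Y\mid W)+I(X;Y\mid W)\bigr].
\end{aligned}
$$
Substituting into (5) and rearranging gives
$$
h(X,Y\mid W)\le\log(\pi e\delta)+\log(1+\alpha)+I(X;Y\mid W).
$$
By (1), the last two terms sum to at most $c(\alpha)$. ∎

**Proof of Theorem 1.** After affine changes of $X$ and of $Y$, both are standard normal and $\rho\ge0$.

If $\rho=1$, then $\infty=I(X;Y)\le I(X;W)+I(X;Y\mid W)$. So every feasible $W$, for example $W=X$, has $I(X,Y;W)=\infty$, as claimed. If $\rho\le\alpha$, a constant $W$ is feasible and gives the value $0$.

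Now let $\alpha<\rho<1$. Then $\delta=2(1-\rho)$, and
$$
h(X,Y)=\log\bigl(2\pi e\sqrt{1-\rho^2}\bigr)=\log(\pi e\delta)+c(\rho). \tag{6}
$$

*Lower bound.* Let $W$ be feasible. We may assume that $I(X,Y;W)<\infty$. Then $P_{XYW}\ll P_{XY}\otimes P_W$, so a jointly measurable conditional density $p(x,y\mid w)$ exists. Each conditional entropy in Proposition 2 is finite, being a Gaussian entropy minus a finite mutual information. Subtracting (3) from (6) gives
$$
I(X,Y;W)\ge c(\rho)-c(\alpha).
$$

*Upper bound* (as in [2]). Let $v=(1-\rho)/(1-\alpha)<1$. Take a centered Gaussian pair $(N_1,N_2)$ with variances $v$ and correlation coefficient $\alpha$, and an independent $W\sim N(0,1-v)$. Then $X=W+N_1$ and $Y=W+N_2$ have variance $1$ and covariance $1-v+\alpha v=\rho$. Moreover, $I(X;Y\mid W)=i(\alpha)$ and
$$
h(X,Y\mid W)=\log\bigl(2\pi e\,v\sqrt{1-\alpha^2}\bigr)=\log(\pi e\delta)+c(\alpha).
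$$
By (6), $I(X,Y;W)=c(\rho)-c(\alpha)$. ∎

## 3. The vector and Gray–Wyner formulas

The proof of the main theorem is now complete. We next deduce the other Gaussian formulas of [2]. The vector reduction is the standard one used in [2, 4].

**Corollary 3.** *Let $\mathbf X,\mathbf Y$ be jointly Gaussian vectors. Let $\rho_1,\dots,\rho_k$ be the nonzero singular values of $K_{\mathbf X}^{-1/2}K_{\mathbf X\mathbf Y}K_{\mathbf Y}^{-1/2}$, where only positive eigenvalues are inverted. Then*
$$
C_\gamma(\mathbf X;\mathbf Y)=\min\Bigl\{\sum_j\bigl(c(\rho_j)-c(\alpha_j)\bigr)^+\;:\;\alpha_j\in[0,1),\ \sum_j i(\alpha_j)\le\gamma\Bigr\}. \tag{7}
$$
*This is infinite if some $\rho_j=1$, and zero if $\gamma\ge\sum_j i(\rho_j)$. Otherwise it equals $\sum_j(c(\rho_j)-c(a))^+$, where $a\in[0,1)$ solves $\sum_j i(\min\{a,\rho_j\})=\gamma$.*

*Proof.* Whitening and the singular value decomposition give affine maps, one-to-one on the supports, after which
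$$
\mathbf X=(X_1,\dots,X_k,\mathbf X'),\qquad \mathbf Y=(Y_1,\dots,Y_k,\mathbf Y').
$$
Here the pairs $(X_j,Y_j)$ and the vectors $\mathbf X',\mathbf Y'$ are mutually independent, and the $j$th pair has correlation coefficient $\rho_j$.

Given $W$, put $W_j=(W,X^{j-1},Y^{j-1})$. The chain rule and independence give
$$
I(\mathbf X,\mathbf Y;W)\ge\sum_j I(X_j,Y_j;W_j),
$$
$$
I(\mathbf X;\mathbf Y\mid W)\ge\sum_{j,l}I(X_j;Y_l\mid W,X^{j-1},Y^{l-1})\ge\sum_j I(X_j;Y_j\mid W_j).
$$
Define $\alpha_j\ge0$ by $i(\alpha_j)=I(X_j;Y_j\mid W_j)$, and apply Theorem 1 to each pair. This proves the lower bound in (7). Independent optimal auxiliaries for the $k$ pairs attain it.

The infinite and zero cases are immediate from (7), as is the case $\gamma=0$. In the remaining case $a>0$, and we may restrict to $\alpha_j\le\rho_j$. We have
$$
\frac{d}{dt}\Bigl(c(t)-\frac{i(t)}a\Bigr)=\frac{1-t/a}{1-t^2}. \tag{8}
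$$
So $c-i/a$ is maximized on $[0,\rho_j]$ at $a_j=\min\{a,\rho_j\}$. Summing over $j$ and using $\sum_j i(\alpha_j)\le\gamma=\sum_j i(a_j)$ gives $\sum_j c(\alpha_j)\le\sum_j c(a_j)$. Hence $\alpha_j=a_j$ is optimal. ∎

For the Gray–Wyner network [13] with distortion $\Delta>0$ and total private rate $\kappa\ge0$, the common rate studied in [2] is $R_{\Delta,\kappa}=\inf I(X,Y;W)$. The infimum is over all $(W,\hat X,\hat Y)$ such that
$$
I(X;\hat X\mid W)+I(Y;\hat Y\mid W)\le\kappa,\qquad \mathbb E(X-\hat X)^2\le\Delta,\qquad \mathbb E(Y-\hat Y)^2\le\Delta.
$$
Replacing $Y$ by $-Y$ does not change this quantity, so we take $\rho\ge0$.

**Corollary 4.** *Let $X,Y$ be centered and jointly Gaussian, with common variance $\sigma^2$ and correlation coefficient $\rho\ge0$. Put $t=\Delta e^\kappa/\sigma^2$. Then*
$$
R_{\Delta,\kappa}=
\begin{cases}
\dfrac12\log\dfrac{1-\rho^2}{t^2}, & t\le1-\rho,\\[2ex]
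\dfrac12\log\dfrac{1+\rho}{2t-1+\rho}, & 1-\rho\le t\le1,\\[2ex]
0, & t\ge1.
\end{cases}
$$

*Proof.* Scale so that $\sigma=1$. Recall that the Gaussian test channel describes an $N(0,v)$ variable within distortion $\Delta$ using mutual information $\frac12\log^+(v/\Delta)$ [9]. For $t\ge1$, a constant $W$ is therefore feasible.

Let $t<1$, and first suppose that $\rho<1$. Put $a=\bigl(1-(1-\rho)/t\bigr)^+$. In both remaining regimes, the claimed value is
$$
L=\log(1/t)-i(\rho)+i(a).
$$

*Lower bound.* By (2), $I(X;W)+I(X;\hat X\mid W)\ge\frac12\log(1/\Delta)$, and likewise for $Y$. Adding these gives
$$
I(X;W)+I(Y;W)\ge\log(1/t). \tag{9}
$$
If $I(X;Y\mid W)\ge i(a)$, then
$$
I(X,Y;W)=I(X;W)+I(Y;W)-i(\rho)+I(X;Y\mid W)\ge L.
$$
Otherwise $a>0$, so $t=(1-\rho)/(1-a)$. Theorem 1 and (1) then give $I(X,Y;W)\ge c(\rho)-c(a)=L$.

*Upper bound.* Write $(X,Y)=W+(N_1,N_2)$ with independent Gaussian summands, where $N_1,N_2$ have variance $t$ and correlation coefficient $a$. This is possible: the covariance matrix required of $W$ has diagonal entries $1-t$ and off-diagonal entries $\rho-at=\min\{\rho,1-t\}$, so it is positive semidefinite. Then $I(X,Y;W)=L$. The test channels for $N_1$ and $N_2$ each cost $\frac12\log(t/\Delta)=\kappa/2$.

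Finally, if $\rho=1$, then $X=Y$ and (9) reads $I(X,Y;W)\ge\frac12\log(1/t)$. The same construction with $a=1$ attains this value. ∎

## 4. Relation to hypercontractivity

This section is not used above. It justifies the comparison made in the introduction.

Let $Q$ be the standard bivariate normal law with correlation coefficient $\lambda\in(0,1)$. In entropic form [6, 14], Nelson's hypercontractivity inequality with equal exponents states that
$$
D(P_X\|Q_X)+D(P_Y\|Q_Y)\le(1+\lambda)\,D(P_{XY}\|Q).
$$
When the right side is finite, $P_{XY}$ has finite second moments and finite entropies. Expanding the three divergences turns the inequality into
$$
h(X,Y)\le\log(2\pi)-i(\lambda)+\frac{\delta}{2(1-\lambda)}+\frac{I(X;Y)-i(\lambda)}{\lambda}, \tag{10}
$$
where $\delta=\mathbb E(X-Y)^2$.

Now take $W$ constant in Proposition 2, with $i(\alpha)=I(X;Y)$. By concavity of the logarithm and by (8), the two terms on the right of (3) satisfy the tangent-line bounds
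$$
\log(\pi e\delta)\le\log\bigl(2\pi(1-\lambda)\bigr)+\frac{\delta}{2(1-\lambda)},
\qquad
c(\alpha)\le c(\lambda)+\frac{i(\alpha)-i(\lambda)}{\lambda}.
$$
By (1), the two right sides add up to exactly the right side of (10).

So the hypercontractive inequality needed for Theorem 1 is the linearization of (3). A proof that quotes it must be counted together with a proof of this case of Nelson's theorem. The four steps of Section 2 replace both parts, and prove this case along the way.
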